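\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\sP}{\textup{\#P}}
\newcommand{\ch}[1]{\mathbf{#1}}
\newcommand{\tpt}{\ch2+\ch2}
\newcommand{\tpo}{\ch3+\ch1}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pmat}{pm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\title{\textbf{On counting the natural labellings\\of interval orders and semiorders}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The natural labellings of a poset correspond to its linear extensions.
We prove that counting them is \sP-complete for semiorders, the $\{\tpt,\tpo\}$-free posets, and also for interval orders of height three.
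For semiorders of bounded height, which include the $\{\ch3,\tpt\}$-free posets, we give a polynomial-time algorithm.
We then determine the complexity of counting linear extensions of $F$-free posets for every finite poset $F$ outside three explicit families.
\end{abstract}

\section{Introduction}

A \emph{natural labelling} of an $n$-element poset $P$ is a bijection $f\colon P\to[n]$ such that $f(x)<f(y)$ whenever $x\prec y$.
Listing the elements in the order of their labels gives a \emph{linear extension}, and we write $e(P)$ for the number of these.
There are $e(P)/|\Aut P|$ naturally labelled posets on $[n]$ isomorphic to~$P$.

Bevan, Cheon and Kitaev~\cite{BCK} studied naturally labelled posets that are $\ch3$-free, $(\tpt)$-free, or both, and placed them in a hierarchy with the unlabelled interval orders at its centre.
Here a poset is \emph{$F$-free} if it has no induced subposet isomorphic to~$F$, and $\ch k$ is the $k$-element chain.
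The $(\tpt)$-free posets are the \emph{interval orders}~\cite{Fishburn}, and those that are also $(\tpo)$-free are the \emph{semiorders}, or unit interval orders~\cite{SS}.
Passing from the unlabelled levels of the hierarchy to the naturally labelled ones requires the numbers $e(P)$.
We ask whether these can be computed efficiently.

For arbitrary posets, Brightwell and Winkler~\cite{BW} proved that computing $e(P)$ is \sP-complete.
Dittmer and Pak~\cite{DP} proved the same for posets of height two, for incidence posets of graphs, and for posets of dimension two.
On the other hand, there are polynomial-time algorithms for series-parallel posets and for posets of bounded width; see M\"ohring's survey~\cite{Mohring} of the tractable classes of posets.
To our knowledge, the complexity has remained open for both interval orders and semiorders.

One might have expected a positive answer.
Scheduling unit tasks, which is NP-hard in general, is easy for interval orders~\cite{PY}.
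Semiorders are counted by the Catalan numbers, so a semiorder is specified by only $2n$ bits.
Their linear extensions have also proved amenable to analysis: semiorders satisfy the $1/3$--$2/3$ conjecture~\cite{Brightwell}, and they are the posets that maximise $e(P)$ for given numbers of elements and of comparable pairs~\cite{FT}.
Nevertheless, our main result is the following.

\begin{thm}\label{thmSemi}
Computing $e(P)$ is \sP-complete for semiorders.
\end{thm}

In Section~\ref{secHeight} we give a short argument for interval orders, which applies even when the \emph{height}, the size of a longest chain, is three.
Section~\ref{secSemi} contains the proof of Theorem~\ref{thmSemi}, which uses a different method.
It also shows that the two restrictions cannot be combined, since semiorders of bounded height are tractable.
Section~\ref{secF} treats classes defined by one forbidden subposet, and Section~\ref{secDisc} returns to the hierarchy.

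Throughout, a poset is input as a list of its relations, and reductions are polynomial-time Turing reductions.
Counting linear extensions clearly belongs to \sP, so only hardness needs proof.
We reduce from the following problem, which is \sP-complete by Valiant's theorem on the permanent~\cite{Valiant}:
given a bipartite graph $G$ with parts $\{1,\dots,k\}$ and $\{k+1,\dots,2k\}$, compute the number $\pmat(G)$ of its perfect matchings.

A \emph{window} is a pair of integers $(\ell,r)$ with $\ell<r$, and its \emph{length} is $r-\ell$.
Given a window $(\ell_x,r_x)$ for each $x$ in a finite set, repetitions being allowed, we define a partial order by
\[
x\prec y \quad\Longleftrightarrow\quad r_x\leqs \ell_y .
\]
All the posets that we construct arise in this way.
We record two standard facts.
Two elements are \emph{indistinguishable} if they have the same strict downset and the same strict upset.

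\begin{prop}\label{propWindows}
A poset defined by windows is an interval order.
If every window has length $w$ or $w+1$, then it is a semiorder.
The automorphisms of an interval order are precisely the permutations that map each element to one indistinguishable from it.
\end{prop}

\begin{proof}
If $a\prec b$ and $c\prec d$, with $r_a\leqs r_c$, then $a\prec d$. So there is no induced $\tpt$.
If $a\prec b\prec c$ and $d$ is incomparable with all three, then $\ell_d<r_a\leqs\ell_b$ and $r_b\leqs\ell_c<r_d$, so the window of $d$ is longer than that of $b$ by at least two.
Finally, in a $(\tpt)$-free poset the strict downsets form a chain under inclusion, as do the strict upsets.
An automorphism preserves their sizes, so it maps each element to an indistinguishable one. The converse is clear.
\end{proof}

Thus $|\Aut P|$ is an easily computed product of factorials.
Our results for interval orders therefore apply equally to counting the naturally labelled posets isomorphic to~$P$.

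\section{$\{\ch4,\tpt\}$-free posets}\label{secHeight}

In this section we determine $e(P)$ modulo a prime $p$ when $P$ has a particular number of elements, and use this to count perfect matchings.
The strategy of working modulo many small primes is taken from~\cite{BW,DP}.
The sum that arises is a weighted version of a coefficient of the graph polynomial of Alon and Tarsi~\cite{AT}.

Suppose that $P$ is defined by $n=(s+1)p-1$ windows with ends in $\{0,1,\dots,s+1\}$.
An \emph{assignment} $\phi$ sends each element to one of the two ends of its window.
It is \emph{balanced} if it sends no elements to $0$, exactly $p$ elements to each of $1,\dots,s$, and so $p-1$ elements to $s+1$.
Let $\lambda(\phi)$ be the number of elements sent to their left ends, and let $R_j(\phi)$ be the number of elements $x$ with $\phi(x)=r_x=j$.

\begin{prop}\label{propModP}
With this notation,
\[
e(P)\;\equiv\;(-1)^{s+1}\sum_{\phi\text{ balanced}}(-1)^{\lambda(\phi)}\prod_{j=1}^sR_j(\phi)\pmod p .
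\]
\end{prop}

\begin{proof}
Given an ordering of the elements of $P$, for $0\leqs j\leqs s$ let $t_j$ be the position of the last element $x$ with $r_x\leqs j$, or $0$ if there is none.
The ordering is a linear extension if and only if every element $x$ comes after position $t_{\ell_x}$.
Let $J=\{j\in[s]:t_j>t_{j-1}\}$.
For $j\in J$, call the element $x_j$ in position $t_j$ a \emph{record}. Its window has right end~$j$.

Fix $J$ and the records.
They occur in the order of their indices, leaving $|J|+1$ gaps, with which we associate variables $g_0,\dots,g_{|J|}$.
An ordering is a linear extension with these records if and only if every other element $x$ satisfies two conditions:
\begin{itemize}
\item it follows every record whose index is at most $\ell_x$;
\item if $r_x\leqs s$, it precedes some record whose index is at most $r_x$.
\end{itemize}
Let $L_x$ be the sum of the variables of the gaps that these conditions permit.
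The elements within a gap may be arranged freely, so the number of such linear extensions is
\[
\sum_{\alpha}\alpha_0!\cdots\alpha_{|J|}!\;\big[g_0^{\alpha_0}\cdots g_{|J|}^{\alpha_{|J|}}\big]\prod_{x\text{ not a record}}L_x .
\]
A term vanishes modulo $p$ unless every $\alpha_i\leqs p-1$.
This requires $n-|J|\leqs(|J|+1)(p-1)$, which forces $J=[s]$ and $\alpha_i=p-1$ for every~$i$.
In that case $L_x=z_{r_x}-z_{\ell_x}$, where $z_0=0$ and $z_j=g_0+\dots+g_{j-1}$.

We now change variables, using the observation that underlies the Chevalley--Warning theorem.
The sum $\sum_{u\in\mathbb F_p}u^m$ equals $-1$ if $m$ is a positive multiple of $p-1$, and $0$ otherwise.
So, if $\Psi$ is homogeneous of degree $(s+1)(p-1)$ in $s+1$ variables, then
\[
\sum_{g\in\mathbb F_p^{s+1}}\Psi(g)\;=\;(-1)^{s+1}\big[g_0^{p-1}\cdots g_s^{p-1}\big]\Psi .
\]
The left side is unchanged by an invertible linear substitution, and hence so is the coefficient on the right.
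Together with Wilson's theorem, this gives
\[
e(P)\;\equiv\;(-1)^{s+1}\sum_{x_1,\dots,x_s}\big[z_1^{p-1}\cdots z_{s+1}^{p-1}\big]\prod_{x\text{ not a record}}(z_{r_x}-z_{\ell_x})\pmod p,
\]
where the sum is over all choices of records with $r_{x_j}=j$.
Expand the product, and send each record to its right end.
Each balanced assignment $\phi$ then arises $\prod_jR_j(\phi)$ times, with sign $(-1)^{\lambda(\phi)}$.
\end{proof}

\begin{thm}\label{thmHeight}
Computing $e(P)$ is \sP-complete for interval orders of height at most three.
\end{thm}

\begin{proof}
Let $G$ be a bipartite graph as in the introduction, let $p>k$ be prime, and set $s=2k$.
With $a$ ranging over $\{1,\dots,k\}$ and $b$ over $\{k+1,\dots,2k\}$, define $P$ by the following windows.
\begin{center}
\begin{tabular}{l|ccccc}
window & $(0,a)$ & $(0,b)$ & $(0,s+1)$ & $(b,s+1)$ & $(a,b)$ for each edge $ab$\\\hline
copies & $p-1$ & $p-\deg b$ & $p-1$ & $1$ & $1$
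\end{tabular}
\end{center}
There are $(s+1)p-1$ windows in all.
Only the edge windows can give elements that are neither minimal nor maximal, and no two of these elements are comparable.
So $P$ has height at most three.

In a balanced assignment, all the windows that start at $0$ are sent to their right ends.
This fills the quota at $s+1$, so each window $(b,s+1)$ is sent to~$b$.
It remains to send exactly one edge to each $a$, and exactly $\deg b-1$ edges to each $b$.
Equivalently, the edges sent to their left ends form a perfect matching.

For every such assignment, $\lambda=2k$ and each $R_j$ equals $p-1$.
By Proposition~\ref{propModP},
\[
e(P)\;\equiv\;-\pmat(G)\pmod p .
\]
Since $\pmat(G)\leqs k!<2^{k^2}$, we can recover $\pmat(G)$ from its residues modulo the first $k^2$ primes greater than~$k$.
These primes are bounded by a polynomial in~$k$.
\end{proof}

For example, if $G$ is a single edge and $p=3$, then $P$ has eight elements and $e(P)=2240\equiv-1\pmod3$.

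\section{$\{\tpt,\tpo\}$-free posets}\label{secSemi}

The windows in the previous section are deeply nested.
In a semiorder this is not possible, and the edges of $G$ cannot be encoded directly.

Instead, we construct a semiorder from several interleaved \emph{tracks}, each a sequence of large antichains, together with a few elements linking neighbouring tracks.
Its linear extensions evaluate a sum over the runs of an urn scheme.
We then show that urn schemes can simulate linear substitutions in adjacent variables, and so compute permanents.
This last step is in the spirit of linear optics, where a matrix is built from operations on pairs of modes~\cite{RZBB} and permanents arise as amplitudes~\cite{Aaronson}.
We use polynomial interpolation repeatedly, as is usual in proofs of \sP-hardness.

In Sections~\ref{secUrns} and~\ref{secGates}, \emph{computable} means computable with the help of an oracle that returns $e(P)$ for any semiorder~$P$.

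\subsection{From semiorders to urns}\label{secUrns}

An \emph{urn scheme} has $w\geqs2$ initially empty urns, with associated integers $A_1,\dots,A_w$, and $M\geqs1$ steps.
Step $t$ specifies an index $j_t\in[w-1]$ and two integers $a_t$ and $b_t$.
In a \emph{run} $\omega$, at each step $t$ one ball is added either to urn $j_t$ or to urn $j_t+1$.
If the chosen urn already holds $m$ balls, then the step has weight
\[
u_t(\omega)\;=\;
\begin{cases}
-(a_t+m), & \text{if urn $j_t$ is chosen},\\
\phantom{-(}b_t+m, & \text{if urn $j_t+1$ is chosen}.
\end{cases}
\]
Let $m_j(\omega)$ be the final number of balls in urn $j$. The \emph{value} of the scheme is
\begin{equation}\label{eqXi}
\Xi\;=\;\sum_{\omega}\;\prod_{t=1}^Mu_t(\omega)\;\prod_{j=1}^w\;\prod_{i=m_j(\omega)}^{M-1}(A_j+i).
\end{equation}

\begin{prop}\label{propUrn}
Suppose that all the integers $a_t$, $b_t$ and $A_j$ are less than $K$ in absolute value.
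Then $\Xi$ is computable in time polynomial in $w$, $M$ and~$K$.
\end{prop}

\begin{proof}
Let $R=(2M+2)w$, and let $S\geqs8K$ be an integer.

\smallskip\noindent\emph{The semiorder.}
For $1\leqs i\leqs2M+1$ and $1\leqs j\leqs w$, let the \emph{block} $B_{i,j}$ consist of elements with window
\[
\big((i-1)w+j,\;iw+j\big).
\]
The blocks $B_{1,j}\prec B_{2,j}\prec\dots\prec B_{2M+1,j}$ form \emph{track} $j$.
We choose their sizes so that, for $1\leqs i\leqs 2M$, the first $i$ blocks of track $j$ contain $c_{i,j}$ elements in total, and the whole track contains $N_j$ elements, where
\[
c_{i,j}=S(iw+j)+\rho_{i,j},\qquad N_j=SR+A_j-1 .
\]
Here $\rho_{2t-1,\,j_t}=a_t$ and $\rho_{2t,\,j_t+1}=b_t-1$ for each step $t$, and every other $\rho_{i,j}$ is zero.
All the blocks are nonempty.
For each step $t$ we add one further element, a \emph{link}, with window
\[
(\ell_t,r_t)\;=\;\big((2t-1)w+j_t,\;\;2tw+j_t+1\big).
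\]
Let $P$ be the resulting poset, and $n$ its size.
Every window has length $w$ or $w+1$, so $P$ is a semiorder by Proposition~\ref{propWindows}.

Call the integers $\mu=iw+j$, with $1\leqs i\leqs2M$ and $1\leqs j\leqs w$, the \emph{marks}.
If $x\prec y$, then both $r_x$ and $\ell_y$ are marks.
Links start at marks with $i$ odd and end at marks with $i$ even, so no link starts where another ends.

\smallskip\noindent\emph{Separating the tracks.}
Give the elements of $P$ independent values $v_x$, uniform on $[0,1]$.
The probability that $v$ is order-preserving is $e(P)/n!$.
For this it is necessary that, within each track, the blocks are in the correct order, an event of probability
\[
V\;=\;\prod_{j=1}^w\frac{\prod_i|B_{i,j}|!}{N_j!}.
\]
From now on we condition on this event.
The sorted values $U^j_1<\dots<U^j_{N_j}$ on track $j$ are still distributed as the order statistics of $N_j$ independent uniform points, and the tracks and links remain independent.

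For a mark $\mu=iw+j$, write $c=c_{i,j}$, and let $X_\mu=U^j_c$ and $Y_\mu=U^j_{c+1}$.
These are the largest value in the block that ends at $\mu$ and the smallest value in the block that starts there.
Let $\EE$ be the event that
\[
\frac{\mu-\frac12}R\;<\;X_\mu\;<\;Y_\mu\;<\;\frac{\mu+\frac12}R\qquad\text{for every mark }\mu .
\]

We claim that, on $\EE$, the map $v$ is order-preserving if and only if the value of the $t$th link lies in $[X_{\ell_t},Y_{r_t}]$ for every~$t$.
This condition is clearly necessary.
Suppose that it holds, and that $x\prec y$.
Then $v_x\leqs Y_{r_x}$ and $v_y\geqs X_{\ell_y}$, which gives $v_x<v_y$ if $r_x<\ell_y$.
If $r_x=\ell_y=\mu$, then $x$ or $y$ belongs to a block.
In the first case $v_x\leqs X_\mu\leqs v_y$, and in the second $v_x\leqs Y_\mu\leqs v_y$.
This proves the claim.

Thus, on $\EE$, the conditional probability that $v$ is order-preserving, given the tracks, is $\prod_t(Y_{r_t}-X_{\ell_t})$.
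Both this probability and this product always have absolute value at most one. Hence
\begin{equation}\label{eqApprox}
\left|\frac{e(P)}{n!\,V}-\mathbb E\prod_{t=1}^M(Y_{r_t}-X_{\ell_t})\right|\;\leqs\;2\,\mathbb P(\EE^c).
\end{equation}

We have $|c_{i,j}-S\mu|\leqs K$ and $|N_j-SR|\leqs K$.
If $X_\mu\leqs(\mu-\frac12)/R$, then the number of points of track $j$ up to $(\mu-\frac12)/R$ exceeds its mean by at least $S/2-2K\geqs S/4$.
Similarly, if $Y_\mu\geqs(\mu+\frac12)/R$, then the number of points below $(\mu+\frac12)/R$ falls short of its mean by at least $S/4$.
By Hoeffding's inequality~\cite{Hoeffding}, a binomial variable with $N$ trials deviates from its mean by at least $\delta$ in a given direction with probability at most $\exp(-2\delta^2/N)$.
Since $N_j\leqs2SR$ and there are fewer than $R$ marks,
\begin{equation}\label{eqTail}
\mathbb P(\EE^c)\;\leqs\;2R\,\exp\big(\!-\!S/(16R)\big).
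\end{equation}

\smallskip\noindent\emph{The expectation.}
If $U_1<\dots<U_N$ are uniform order statistics and $c_1\leqs\dots\leqs c_m$, then
\begin{equation}\label{eqMoments}
\mathbb E\,[U_{c_1}\cdots U_{c_m}]\;=\;\prod_{i=1}^m\frac{c_i+i-1}{N+i}.
\end{equation}
Indeed, the left side is the probability that, of $m$ further uniform points, the $i$th falls below $U_{c_i}$ for each~$i$.
Given that the first $i-1$ points do so, the $i$th falls into one of $N+i$ equally likely gaps, of which $c_i+i-1$ are below $U_{c_i}$.

Expand the product in~\eqref{eqApprox}.
For each $t$ we select either $-X_{\ell_t}$, from track $j_t$, or $Y_{r_t}$, from track $j_t+1$.
These are the order statistics with indices $a_t+S\ell_t$ and $b_t+Sr_t$, respectively.
Such a selection is a run, and on each track the selected indices increase with~$t$.
So, by~\eqref{eqMoments} and the independence of the tracks,
\[
Q\;\mathbb E\prod_{t=1}^M(Y_{r_t}-X_{\ell_t})\;=\;\Xi(S),
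\qquad\text{where}\quad Q=\prod_{j=1}^w\prod_{i=1}^M(N_j+i),
\]
and $\Xi(S)$ is the expression~\eqref{eqXi} with $a_t$, $b_t$ and $A_j$ replaced by $a_t+S\ell_t$, $b_t+Sr_t$ and $A_j+SR$.
This is a polynomial in $S$ with integer coefficients and degree at most $(w+1)M$, and $\Xi(0)=\Xi$.

\smallskip\noindent\emph{Rounding and interpolation.}
We have $Q\leqs(3SR)^{wM}$ and $wM\leqs R$.
So, by~\eqref{eqApprox} and~\eqref{eqTail},
\[
\left|\frac{Q\,e(P)}{n!\,V}-\Xi(S)\right|\;\leqs\;4R\,(3SR)^{R}\exp\big(\!-\!S/(16R)\big).
\]
For a suitable absolute constant $C$, this is less than $\frac12$ whenever $S\geqs S_0=8K+CR^3$.
For such $S$, one call to the oracle determines the integer $\Xi(S)$ exactly.
We do this for $(w+1)M+1$ consecutive integers $S$, starting from $S_0$, and interpolate to find $\Xi(0)$.
Each semiorder used has $O(wSR)$ elements, so the whole computation takes polynomial time.
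\end{proof}

\subsection{From urns to perfect matchings}\label{secGates}

We now reinterpret the steps of an urn scheme as operators on $\mathbb Q[x_1,\dots,x_w]$.
For distinct $g,h\in[w]$, let
\[
H_{gh}\;=\;x_h\Big(\frac{\partial}{\partial x_h}-\frac{\partial}{\partial x_g}\Big).
\]
We say that $g$ and $h$ are \emph{adjacent} if $|g-h|=1$.
For a vector $d$ of nonnegative integers, we write $x^d=x_1^{d_1}\cdots x_w^{d_w}$.

\begin{prop}\label{propOps}
Suppose that $g_t$ and $h_t$ are adjacent and $\alpha_t\in\mathbb Z+\frac12$, for $1\leqs t\leqs M$, and that $x^d$ and $x^{d'}$ both have degree~$D$.
Then
\begin{equation}\label{eqOps}
\big[x^{d'}\big]\;(\alpha_M-H_{g_Mh_M})\cdots(\alpha_1-H_{g_1h_1})\,x^d
\end{equation}
is computable in time polynomial in $w$, $M$, $D$ and $\max_t|\alpha_t|$.
\end{prop}

\begin{proof}
If every $\alpha_t$ is replaced by $\alpha_t+\theta$, then~\eqref{eqOps} becomes a polynomial in $\theta$ of degree at most~$M$.
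By interpolation, it therefore suffices to treat the case in which the $\alpha_t$ are integers.

For any exponent vector $f$,
\begin{equation}\label{eqStep}
(\alpha-H_{gh})\,x^f\;=\;(\alpha-f_h)\,x^f\;+\;f_g\,x^f\,x_h/x_g .
\end{equation}
At step $t$, associate the first term with adding a ball to urn $h_t$, and the second with adding a ball to urn~$g_t$.
Let
\[
q_j(t)\;=\;d_j+\big|\{t'<t:h_{t'}=j\}\big| .
\]
By induction, just before step $t$ the exponent of $x_j$ is $q_j(t)-m$, where $m$ is the number of balls in urn~$j$.
(A run in which an exponent becomes negative acquires a zero factor when this first happens.)
So, if the chosen urn holds $m$ balls, the factor contributed by~\eqref{eqStep} is
\[
\big(\alpha_t-q_{h_t}(t)\big)+m\quad\text{for urn }h_t,
\qquad\qquad
-\big(\!-\!q_{g_t}(t)+m\big)\quad\text{for urn }g_t .
\]
If $h_t=g_t+1$, these are the weights of a step of an urn scheme.
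If $h_t=g_t-1$, they are the negatives of such weights, which contributes a known overall sign.

A run ends at the monomial $x^{d'}$ if and only if $m_j(\omega)=\mu_j$ for every $j$, where $\mu_j=q_j(M+1)-d'_j$.
Note that $\sum_j\mu_j=M$.
If some $\mu_j$ is negative, then~\eqref{eqOps} is zero.
Otherwise, take $A_j=1-\mu_j$.
The product $\prod_{i=m_j}^{M-1}(A_j+i)$ then vanishes whenever $m_j<\mu_j$.
Since $\sum_jm_j=M$, the only runs that contribute to~\eqref{eqXi} are those with $m_j=\mu_j$ for all~$j$.
Thus $\Xi$ equals~\eqref{eqOps} multiplied by $\pm\prod_j(M-\mu_j)!$, and Proposition~\ref{propUrn} applies.
\end{proof}

The operator $H_{gh}$ is a derivation that fixes $x_h$ and annihilates both $x_g+x_h$ and all the other variables.
So it is diagonal in the basis of monomials in $x_h$, $x_g+x_h$ and the other variables, its eigenvalue being the exponent of~$x_h$.
For $\gamma\ne0$, let $T_{gh}(\gamma)$ be the ring automorphism defined by
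\[
x_h\mapsto\gamma x_h,\qquad x_g\mapsto x_g+(1-\gamma)x_h ,
\]
with the other variables fixed.
It fixes $x_g+x_h$, so it acts as multiplication by $\gamma^\eta$ on the $\eta$-eigenspace of~$H_{gh}$.
We call $T_{gh}(\gamma)$ a \emph{gate} if $g$ and $h$ are adjacent and $\gamma\in\{-1,\frac12,2\}$.

\begin{prop}\label{propGates}
Suppose that $T$ is given as a product of $L$ gates, and that $x^d$ and $x^{d'}$ both have degree~$D$.
Then $[x^{d'}]\,Tx^d$ is computable in time polynomial in $w$, $L$ and~$D$.
\end{prop}

\begin{proof}
We work in the space of homogeneous polynomials of degree $D$, on which each $H_{gh}$ has its eigenvalues in $\{0,\dots,D\}$.
Suppose that $\alpha<\beta$ both belong to $\mathbb Z+\frac12$, and let
\begin{equation}\label{eqGamma}
\Gamma\;=\;\prod_{l=1}^D(\beta-l)\;\prod_{i=0}^{\beta-\alpha-1}\frac{\alpha+i-H_{gh}}{\alpha+i}.
\end{equation}
None of the denominators is zero.
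On the $\eta$-eigenspace of $H_{gh}$ the second product telescopes to $\prod_{l=1}^\eta(\alpha-l)/(\beta-l)$, so $\Gamma$ acts as multiplication by
\begin{equation}\label{eqEigen}
\prod_{l=1}^\eta(\alpha-l)\prod_{l=\eta+1}^D(\beta-l).
\end{equation}

Given a gate $T_{gh}(\gamma)$ and a positive integer $y$, set $\alpha=\frac12+\gamma\kappa y$ and $\beta=\frac12+\kappa y$, where $\kappa=1,\,2,\,-1$ for $\gamma=-1,\,\frac12,\,2$, respectively.
Then $\alpha,\beta\in\mathbb Z+\frac12$, and $\beta-\alpha$ is either $y$ or~$2y$.
By~\eqref{eqEigen}, the operator $\Gamma$ is a polynomial in $y$ of degree $D$, with leading coefficient $\kappa^D\,T_{gh}(\gamma)$.

Replace each gate in $T$ by its operator $\Gamma$, using the same $y$ throughout.
The coefficient of $x^{d'}$ in the image of $x^d$ is then a polynomial in $y$ of degree at most $LD$.
Its coefficient of $y^{LD}$ is a known nonzero multiple of $[x^{d'}]\,Tx^d$.
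By~\eqref{eqGamma} and Proposition~\ref{propOps}, we can evaluate this polynomial at $y=1,\dots,LD+1$ in polynomial time, and so determine it.
\end{proof}

Gates act only on adjacent variables, but they can be used to move variables past one another.
This is what allows a semiorder to encode an arbitrary graph.

\begin{proof}[Proof of Theorem~\ref{thmSemi}]
Suppose that $g$ and $h$ are adjacent, and write $\sigma=x_g+x_h$.
Apply $T_{gh}(\frac12)$, then $T_{hg}(-1)$, and then $T_{gh}(2)$.
Each of these fixes $\sigma$, and
\[
x_h\;\longmapsto\;\tfrac12x_h\;\longmapsto\;\sigma-\tfrac12x_h\;\longmapsto\;\sigma-x_h\;=\;x_g .
\]
So their product interchanges $x_g$ and~$x_h$.
Conjugating by such transpositions expresses $T_{gh}(-1)$, for any distinct $g$ and $h$, as a product of $O(w)$ gates.

Now let $G$ be a bipartite graph as in the introduction, and take $w=2k+1$.
For an edge $ab$ with $a\leqs k<b$, apply $T_{ab}(-1)$ followed by $T_{wb}(-1)$.
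On polynomials that do not involve $x_w$, the effect is to substitute $x_a-2x_b$ for $x_a$, leaving every other variable unchanged.
Doing this once for each edge gives a product $T$ of $O(k^3)$ gates with
\[
T(x_1\cdots x_k)\;=\;\prod_{a=1}^k\Big(x_a-2\sum_{b\,:\,ab\in E(G)}x_b\Big).
\]
The coefficient of $x_{k+1}\cdots x_{2k}$ is $(-2)^k\pmat(G)$.
By Proposition~\ref{propGates}, it is computable in time polynomial in~$k$.
\end{proof}

\subsection{Semiorders of bounded height}

The semiorders constructed above have unbounded height.
We now show that this is unavoidable, unless every problem in \sP{} can be solved in polynomial time.
Since a $\ch3$-free poset is also $(\tpo)$-free, the case $h=2$ below covers the $\{\ch3,\tpt\}$-free posets of~\cite{BCK}.
In particular, the height in Theorem~\ref{thmHeight} is best possible.

\begin{prop}\label{propBounded}
If $P$ is an $n$-element semiorder of height $h$, then $e(P)$ can be computed in time $n^{O(h)}$.
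\end{prop}

\begin{proof}
By the theorem of Scott and Suppes~\cite{SS}, there is a real-valued function $v$ on $P$ such that $x\prec y$ if and only if $v(y)>v(x)+1$.
Let $L_1$ be the set of minimal elements of $P$, let $L_2$ be the set of minimal elements of the remainder, and so on up to~$L_h$.
If $\nu_i$ is the least value of $v$ on $L_i$, then $L_i$ consists of the elements with values in $[\nu_i,\nu_i+1]$, and $\nu_{i+1}>\nu_i+1$.
So every element of $L_i$ is below every element of $L_j$ whenever $j\geqs i+2$.

Let $P'$ be a nonempty subset of $P$, and write $L'_i=L_i\cap P'$, with $L'_0$ and $L'_{h+1}$ empty.
In each nonempty $L'_i$ choose an element $x_i$ with the largest value.
Take the least $i$ such that $x_i$ is below no element of $L'_{i+1}$; the last nonempty layer has this property.
If $L'_{i-1}$ is nonempty, then $x_{i-1}$ is below some element of $L'_i$, and so all of $L'_{i-1}$ is below~$x_i$.
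Thus, within $P'$, the elements below $x_i$ are exactly those in layers before $i$, and the elements above it are exactly those in layers after $i+1$.

An element with this property can be found by inspection.
Removing such elements repeatedly, and then reversing the process, we build $P$ one element at a time.
Classify the linear extensions at each stage by $2h$ positions: for each $i$, that of the last element of $L_1\cup\dots\cup L_i$, and that of the first element of $L_i\cup\dots\cup L_h$, with a default value if there is no such element yet.
These positions determine where the next element may be inserted.
Together with the place of insertion, they also determine the new positions.
There are at most $(n+1)^{2h}$ classes, so their sizes can be updated in time $n^{O(h)}$.
\end{proof}

\section{Forbidding a single subposet}\label{secF}

Let $\NN$ be the poset with relations $a\prec c$, $b\prec c$ and $b\prec d$.
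Let $\mathsf V$ be the poset with one element below two incomparable elements, and $\Lambda$ its dual.
We write $F+k\ch1$ for the result of adding $k$ isolated elements to~$F$.

The \emph{incidence poset} of a simple graph consists of its vertices and edges, each edge lying above its two ends.
Dittmer and Pak~\cite{DP} proved that computing $e(P)$ is \sP-complete for incidence posets.
With the case of interval orders now settled, very few forbidden subposets remain.

\begin{thm}\label{thmF}
Let $F$ be a finite poset.
\begin{enumerate}
\item If there is no $k$ for which $F$ is an induced subposet of $\NN+k\ch1$, then computing $e(P)$ for $F$-free posets is \sP-complete.
\item If $F$ is an induced subposet of $\NN$, or of $\ch2+k\ch1$ for some $k$, then $e(P)$ can be computed in polynomial time for $F$-free posets.
\end{enumerate}
\end{thm}

\begin{proof}
The problem is \sP-complete for interval orders, for incidence posets, and for the duals of incidence posets.
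If no member of one of these three classes contains $F$, then that class is $F$-free, and hardness follows.

So suppose that $F$ is an induced subposet of a member of each class.
Then $F$ is $(\tpt)$-free and has height at most two, and its comparability graph has maximum degree at most two and no $4$-cycle.
An induced $\tpt$ would arise from a longer cycle, from a path on five vertices, or from two components that both contain an edge.
So $F$ consists of isolated elements and at most one path, which has at most four vertices.
Hence $F$ is an induced subposet of some $\NN+k\ch1$, which proves the first part.

The $\NN$-free posets are the series-parallel posets~\cite{VTL}, for which $e(P)$ is given by the familiar product formulae for ordinal sums and disjoint unions.

Suppose now that $P$ is $(\ch2+k\ch1)$-free, where $k\geqs1$.
Let $\II$ consist of $\varnothing$, $P$, and every downset $I$ for which there is a pair $x\prec y$ with $x$ maximal in $I$ and $y$ minimal in $P\setminus I$.
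The pair $(x,y)$ determines whether any element comparable with $x$ or $y$ belongs to~$I$.
The remaining elements form a poset of width less than $k$, which has $O(n^{k-1})$ downsets, since a downset is determined by its maximal elements.
So $\II$ has $O(n^{k+1})$ members, and can be listed in polynomial time.

Cut a linear extension greedily, from the left, into maximal segments $Z_1,\dots,Z_m$ that are antichains.
The first element $y$ of $Z_{i+1}$ is above some $x\in Z_i$, and $x$ is maximal in $Z_1\cup\dots\cup Z_i$.
So each of these unions belongs to~$\II$.

Conversely, take a chain from $\varnothing$ to $P$ in $\II$ whose successive differences $Z_1,\dots,Z_m$ are nonempty antichains.
The number of linear extensions with these segments is
\[
|Z_1|!\;\prod_{i=1}^{m-1}\big|\{y\in Z_{i+1}:y\succ x\text{ for some }x\in Z_i\}\big|\cdot\big(|Z_{i+1}|-1\big)! .
\]
The sum over all such chains can be evaluated by dynamic programming over pairs of members of~$\II$.
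\end{proof}

Theorem~\ref{thmF} is not a complete dichotomy.
It leaves open exactly the posets $\mathsf V+k\ch1$, $\Lambda+k\ch1$ and $\NN+k\ch1$ with $k\geqs1$.

\section{Discussion}\label{secDisc}

Table~\ref{tabClasses} gives the complexity of computing $e(P)$ for the classes defined by forbidden subposets that are discussed in~\cite{BCK}, together with the interval orders of height at most three.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Forbidden subposets & Computing $e(P)$ & Source\\\hline
none & \sP-complete & \cite{BW}\\
$\ch3$ & \sP-complete & \cite{DP}\\
$\tpt$ & \sP-complete & Theorem~\ref{thmSemi} or~\ref{thmHeight}\\
$\ch4$ and $\tpt$ & \sP-complete & Theorem~\ref{thmHeight}\\
$\tpt$ and $\tpo$ & \sP-complete & Theorem~\ref{thmSemi}\\
$\ch3$ and $\tpt$ & polynomial time & Proposition~\ref{propBounded}\\
$\tpt$ and $\NN$ & polynomial time & series-parallel\\\hline
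\end{tabular}
\caption{Counting linear extensions in the hierarchy related to interval orders}\label{tabClasses}
\end{table}

The two Catalan families behave quite differently: the $\{\tpt,\NN\}$-free posets are tractable, whereas the semiorders are as hard as arbitrary posets.
The $\{\ch3,\tpt\}$-free posets, whose naturally labelled members are equinumerous with the permutations avoiding 12--34~\cite{BCK}, lie on the boundary.
The problem becomes \sP-complete if either restriction is dropped, or even if $\ch3$ is merely replaced by $\ch4$ or by $\tpo$.

These results concern exact counting.
Since $e(P)/n!$ is the volume of a convex polytope, it can be approximated by a randomised polynomial-time algorithm for every poset~\cite{DFK}.

We end with three questions.
\begin{itemize}
\item Can $e(P)$ be computed in polynomial time for $(\NN+k\ch1)$-free posets, for each fixed $k$?
We conjecture that it can, which would make the first part of Theorem~\ref{thmF} best possible.
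\item Is the problem \sP-complete for semiorders of dimension two?
This would strengthen both Theorem~\ref{thmSemi} and the result for dimension two in~\cite{DP}.
\item Can the running time in Proposition~\ref{propBounded} be improved to $f(h)\,n^{O(1)}$ for some function~$f$?
\end{itemize}

\end{document}
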